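\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize]{cleveref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\rD}{\mathrm D}
\newcommand{\rH}{\mathrm H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\oM}{\overline M}
\newcommand{\RoM}{\mathbb R\overline M}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\mathrm{st}}
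\newcommand{\PD}{\mathrm{PD}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Non-archimedean Gromov-Witten invariants in arbitrary residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $f_!\simeq f_*$ on rigid analytic motives for every proper morphism of non-archimedean analytic stacks with finite diagonal, and that this fails for proper morphisms in general.
This answers a question of Porta and Yu.
We deduce that their Gromov-Witten invariants exist over discretely valued fields of any residue characteristic, such as $\bbQ_p$ and $\mathbb F_p(\!(t)\!)$.
An example shows that deformation invariance fails without a K\"ahler structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}

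A Gromov-Witten invariant is obtained by integrating cohomology classes against the virtual fundamental class of a moduli stack of stable maps.
With mirror symmetry in view, Porta and Yu \cite{PY} constructed this class for every smooth rigid analytic space $X$ over a non-archimedean field $k$.
It lives in motivic Borel-Moore homology, defined through the six functors of Ayoub, Gallauer and Vezzani \cite{AGV}.

The virtual class exists over any $k$, but it is integrated in \cite{PY} only when the residue characteristic is zero.
This excludes the $p$-adic fields.
There are two reasons for the restriction.

The first is properness.
Yu's Gromov compactness theorem \cite{Yu} shows that the moduli stack is quasi-compact in every residue characteristic, but it shows that the stack has no boundary only in residue characteristic zero.

The second is the existence of pushforwards.
To integrate along a proper morphism $f$ of stacks, one needs the natural transformation $\alpha_f\colon f_!\to f_*$ to be invertible.
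Porta and Yu expect this for all proper $f$.
They prove it when $f$ is the generic fiber of a proper morphism of formal Deligne-Mumford stacks (\cite[Lemma 2.1]{PY}).
In residue characteristic $p$, the reduction of a stable map can be inseparable and have automorphism group $\mu_p$ or $\alpha_p$.
So the natural formal model of the moduli stack need not be Deligne-Mumford, or even tame.
In algebraic geometry, Khan \cite{Khan} constructs pushforwards in the Deligne-Mumford and tame cases.

Our main theorem does not assume that a formal model exists.

\begin{theorem}[see \cref{sec:pushforward}] \label{thm:intro_pushforward}
	Let $k$ be a complete non-archimedean field with nontrivial valuation.

	\smallskip\noindent
	(1) If $f\colon X\to Y$ is a proper morphism of $k$-analytic stacks with finite diagonal, then $\alpha_f\colon f_!\to f_*$ is an equivalence on rigid analytic motives with rational coefficients.

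	\smallskip\noindent
	(2) If $E$ is an elliptic curve, then $f\colon BE\to\Sp k$ is proper, and $\alpha_f$ is not an equivalence.
\end{theorem}

We also prove the missing properness statement, and obtain the following.

\begin{theorem}[see \cref{sec:properness,sec:invariants}] \label{thm:intro_GW}
	Let $k$ be discretely valued, of any characteristic and any residue characteristic.
	Let $X$ be a smooth proper rigid $k$-analytic space that has either a K\"ahler structure or a formal model with projective special fiber.
	For every A-graph $(\tau,\beta)$, the stack $\oM(X,\tau,\beta)$ of stable maps is proper with finite diagonal.
	The Gromov-Witten invariants
	\[ I^X_{\tau,\beta}\colon \rH^*(X,\bbQ(*))^{\otimes n}\longrightarrow \rH^*(\oM_\tau,\bbQ(*)) \]
	are defined and satisfy the Behrend-Manin axioms.
\end{theorem}

The positivity hypothesis on $X$ is of a different nature.
In \cref{sec:non-Kahler} we construct a smooth proper family of threefolds over a disk in which the moduli space of rational curves of a given numerical type is proper on every fiber, and yet its virtual count jumps from $1$ to $0$.

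Let us describe the proof of \cref{thm:intro_pushforward}(1).
An algebraic stack of finite type with finite diagonal has a finite cover by a scheme (\cite{EHKV}), which reduces such questions to the representable case.
In analytic geometry we construct finite covers only locally, in three steps.

\smallskip\noindent
(1) Every Berkovich point of $X$ has a neighborhood with a finite flat cover by a rigid space.
As in Keel and Mori \cite{KM}, we obtain it by slicing a smooth atlas.
The orbit to be sliced is defined over a large extension of $k$, whereas the slice must be defined over $k$.
This is possible because Noether normalization can be carried out with polynomials with integer coefficients.

\smallskip\noindent
(2) Motives descend along a finite flat cover in finitely many steps.
This is descendability in the sense of Mathew \cite{Mathew}.
We deduce it from the vanishing of an exterior power, which can be tested on an atlas, so that no trace map is needed.

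\smallskip\noindent
(3) The covers are relatively compact in affinoid spaces.
Hence $\alpha_f$ is invertible on the motives coming from them.

\medskip
We should be plain about the scope of these results.
They are foundational, and they fall short of the goal behind \cite{PY}, the enumeration of holomorphic disks.
We do not treat higher stacks.
For a non-discrete valuation, \cref{thm:intro_pushforward} yields invariants whenever the moduli stack is proper, but we do not prove properness in that case.

\bigskip
\paragraph{\textbf{General references}}
We use \cite{BGR,Berkovich,Huber} for non-archimedean geometry, \cite{PY_stacks} for analytic stacks, \cite{CD,AGV} for motives, and \cite{BM,PY} for A-graphs and stable maps.

The field $k$ is always complete with a nontrivial valuation.
A \emph{stack} is a geometric $k$-analytic stack whose diagonal is representable by rigid spaces.
For an affinoid space $T$ we write $|T|$ for its Berkovich spectrum.
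For functions $x=(x_1,\dots,x_N)$ we write $\|x\|=\max_j|x_j|$.
All radii lie in $\sqrt{|k^\times|}$.

\section{Rigid analytic motives for stacks} \label{sec:motives}

In this section, we recall the part of the six functor formalism that we need, and prove two lemmas about it.

For a stack $X$, put $\rD(X)\coloneqq\mathrm{RigSH}_{\mathrm{\acute et}}(X,\bbQ)$.
The following facts are due to \cite{AGV} for rigid spaces.
They extend to stacks by smooth descent, see \cite[\S 2]{PY} and \cite[Appendix A]{Khan}.

\smallskip\noindent
(M1) The $\infty$-category $\rD(X)$ is presentable, stable, $\bbQ$-linear and symmetric monoidal.
Pullback to a smooth atlas is conservative.
If $a_\bullet$ is the \v Cech nerve of a smooth atlas, then $M\simeq\colim_n a_{n!}a_n^!M$ for all $M\in\rD(X)$.

\smallskip\noindent
(M2) The functor $f_!$ satisfies base change and the projection formula.
The functor $f_*$ commutes with smooth base change.
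For an open immersion $j$, the functor $j_!$ is left adjoint to $j^*$.

\smallskip\noindent
(M3) For every $f$ with proper diagonal there is a natural transformation $\alpha_f\colon f_!\to f_*$.
It is compatible with smooth base change, and it is invertible if $f$ is representable and proper.
It is also compatible with composition:
\begin{equation} \label{eq:composition}
	\alpha_{fh}(M)\simeq f_*\big(\alpha_h(M)\big)\circ\alpha_f(h_!M).
\end{equation}

\smallskip\noindent
(M4) For an affinoid algebra $A$, the analytification functor $\mathrm{DA}_{\mathrm{\acute et}}(\Spec A,\bbQ)\to\rD(\Sp A)$ is exact and symmetric monoidal.
It commutes with direct images along finite morphisms (\cite[\S 4.6]{AGV}).

\smallskip
A \emph{thick} subcategory is a stable subcategory closed under retracts.

\begin{lemma} \label{lem:descent}
	Let $W$ be a quasi-compact stack, and let $q\colon Z\to W$ be finite, flat and surjective.
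	Then the thick subcategory generated by the image of $q_!$ is all of $\rD(W)$.
\end{lemma}

\begin{proof}
	Consider the cofiber sequence
	\[ 1\longrightarrow q_*1\longrightarrow C\xrightarrow{\ \partial\ }1[1]. \]
	Let $d\ge1$ be a bound for the degree of $q$.
	Let $\epsilon=\frac1{d!}\sum_\sigma\operatorname{sgn}(\sigma)\sigma$ be the antisymmetrizer of $C^{\otimes d}$, and let $\Lambda^dC$ be its image.

	We claim that $\Lambda^dC=0$.
	By (M1) and (M4), it suffices to prove the same statement in $\mathrm{DA}_{\mathrm{\acute et}}(\Spec A,\bbQ)$, where $\Sp A$ is an atlas of $W$.
	The scheme $\Spec A$ is noetherian of finite dimension.
	A rational \'etale motive on it vanishes if it vanishes at every point, and this may be tested after a finite extension of the residue field (\cite[\S\S 4.3, 14.3, 16.2]{CD}).
	After such an extension, the reduced fiber of $q$ consists of $m$ rational points, with $1\le m\le d$.
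	There $C$ becomes $1^{\oplus(m-1)}$, whose $d$-th exterior power is zero.
	This proves the claim.

	The symmetric group acts on $1[1]^{\otimes d}\simeq1[d]$ by the sign.
	Therefore $\partial^{\otimes d}=\partial^{\otimes d}\circ\epsilon=0$, and $1[d]$ is a retract of $\cofib(\partial^{\otimes d})$.
	On the other hand, $\partial^{\otimes d}$ is a composite of $d$ maps whose cofibers are shifts of $q_*1\otimes C^{\otimes i}$, for $0\le i<d$.
	Tensoring with any $M\in\rD(W)$, we see that $M$ lies in the thick subcategory generated by the objects
	\[ q_*1\otimes C^{\otimes i}\otimes M\simeq q_!q^*(C^{\otimes i}\otimes M). \qedhere \]
\end{proof}

\begin{lemma} \label{lem:support}
	Let $Y$ be an affinoid space, and let $x\colon Z\to\bbB^N_Y$ be a closed immersion into the closed unit polydisk.
	Let $Q\in\rD(Z)$ vanish on $\{\|x\|\ge r\}$ for some $r<1$.
	Let $X\to Y$ be a morphism of stacks with finite diagonal, and $h\colon Z\to X$ a morphism over $Y$.
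	Then $\alpha_h(Q)$ is an equivalence.
\end{lemma}

\begin{proof}
	By (M1) and (M3), we may base change along a smooth morphism $T\to X$ with $T$ affinoid.
	The map $Z\times_XT\to Z\times_YT$ is a base change of the diagonal, so it is finite.
	Hence the base change of $h$ factors as
	\[ Z\times_XT\xrightarrow{\ i\ }\bbB^N_T\xrightarrow{\ j\ }\bbP^N_T\xrightarrow{\ p\ }T \]
	with $i$ finite.
	The transformations $\alpha_i$ and $\alpha_p$ are invertible.
	By \eqref{eq:composition}, it remains to treat $\alpha_j(Q')$, where $Q'=i_!Q_T$.

	The space $\bbP^N_T$ is covered by the two quasi-compact opens $\bbB^N_T$ and $\{\max_{l\ge1}|x_l|\ge r|x_0|\}$.
	Over the first, $j$ is an isomorphism.
	Over the second, both $j_!Q'$ and $j_*Q'$ vanish by (M2).
\end{proof}

\section{Finite flat covers of analytic stacks} \label{sec:covers}

In this section, we cover a proper stack with finite diagonal by open substacks that have finite flat atlases.

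Let $V$ be an affinoid space over an affinoid space $Y$, and $U\subset V$ an affinoid subdomain.
We write $U\Subset_YV$ if there is a closed immersion $x\colon V\to\bbB^N_Y$ with $\|x\|<1$ on $|U|$.

\begin{definition}[see {\cite[\S 4]{PY_stacks}}] \label{def:proper}
	A morphism $X\to Y$ from a stack to an affinoid space is \emph{proper} if its diagonal is proper and the following holds locally on $Y$.
	There are finitely many smooth morphisms $V_i\to X$ from affinoid spaces, and subdomains $U_i\Subset_YV_i$, such that $\coprod U_i\to X$ is an atlas.
	A morphism of stacks is \emph{proper} if it becomes so over an atlas of the target.
\end{definition}

For the rest of the section, we fix $X\to Y$ with finite diagonal, together with such charts $U_i\Subset_YV_i$.
Passing to connected components, we may assume that each $V_i\to X$ has constant relative dimension.

Put $V=\coprod V_i$ and $R=V\times_XV$, with projections $s,t\colon R\to V$.
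The space $R$ is finite over $V\times_YV$, so it is affinoid.
The image of $|R|$ in $|V|\times|V|$ is a closed equivalence relation.
Thus the quotient $|X|$ is compact Hausdorff, and the quotient map $|V|\to|X|$ is closed.

\begin{lemma} \label{lem:neighborhoods}
	Every point $\xi\in|X|$ has a basis of neighborhoods of the form $|W|$, where $W\subset X$ is a quasi-compact open substack.
\end{lemma}

\begin{proof}
	Let $\Omega$ be an open neighborhood of $\xi$.
	The fiber of $|V|$ over $\xi$ is compact.
	So it has a neighborhood $|O|$ lying over $\Omega$, where $O$ is a finite union of affinoid subdomains.
	Since $s$ is flat, $s(t^{-1}(O))$ is a quasi-compact open subspace of $V$ (\cite[Corollary 5.11]{BL}).
	It is invariant, so it defines an open substack $W$, and $|W|$ is the image of $|O|$.
	This image is contained in $\Omega$.
	It is a neighborhood of $\xi$ because $|V|\to|X|$ is closed.
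\end{proof}

\begin{proposition} \label{prop:covers}
	Every point $\xi\in|X|$ has a neighborhood $|W|$ as above for which there exist:
	\begin{enumerate}
		\item a closed immersion $x\colon Z\to\bbB^N_Y$ and a $Y$-morphism $h\colon Z\to X$;
		\item a radius $\rho<1$ such that $Z'\coloneqq h^{-1}(W)\cap\{\|x\|\le\rho\}$ is finite, flat and surjective over $W$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Choose $i$ and a point $u\in|U_i|$ over $\xi$.
	Let $x\colon V_i\to\bbB^N_Y$ be a closed immersion with $\|x(u)\|<1$, and let $e$ be the relative dimension of $V_i\to X$.
	Fix $c\in k$ with $0<|c|<1$, and choose $m\ge1$ with $\|x(u)\|^m\le|c|$.
	The functions $y_l=x_l^m/c$ define a finite morphism
	\[ y\colon V_i\cap\{\|x\|^m\le|c|\}\longrightarrow\bbB^N_Y. \]

	\emph{Step 1: the slice.}
	Let $K$ be the completed residue field of $u$, and put $F=V_i\times_X\Sp K$.
	This is a smooth $K$-affinoid space of pure dimension $e$, finite over $V_i\times_Y\Sp K$.
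	The image of $|F|$ in $|V_i|$ is the fiber over $\xi$.
	The subdomain $F'=F\cap\{\|x\|^m\le|c|\}$ contains the point defined by $u$, so it has dimension $e$.
	It is finite over $\bbB^N_K$ via $y$.

	We run the proof of Noether normalization (\cite[\S\S 5.2.4, 6.1.2]{BGR}).
	Suppose that $K\langle y_1,\dots,y_N\rangle\to\cO(F')$ is not injective.
	A nonzero element of the kernel is $y_N$-distinguished in coordinates of the form
	\[ y_1-y_N^{b_1},\ \dots,\ y_{N-1}-y_N^{b_{N-1}},\ y_N. \]
	By Weierstrass division, $\cO(F')$ is then finite over the Tate algebra on the first $N-1$ of these coordinates.
	Repeating this, we obtain polynomials $\varphi_1,\dots,\varphi_e\in\bbZ[y_1,\dots,y_N]$ such that $\varphi\colon F'\to\bbB^e_K$ is finite and surjective.

	As their coefficients are integers, the $\varphi_l$ are functions on $V_i$.
	Let $Z\subset V_i$ be their zero locus, and $h\colon Z\to X$ the induced map.

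	\emph{Step 2: the radius.}
	Let $F_0\subset F$ be the zero locus of $\varphi$.
	Its affinoid subdomain $F_0\cap F'$ is nonempty and finite over $K$.
	It is therefore open and closed in $F_0$.
	Its complement $F_1$ is affinoid, and $\|x\|>|c|^{1/m}$ on the compact set $|F_1|$.
	Choose $\rho$ with $|c|^{1/m}<\rho<1$ such that $\|x\|>\rho$ on $|F_1|$.

	Then the compact set $\{z\in|Z| : \|x(z)\|=\rho\}$ has no point over $\xi$.
	By \cref{lem:neighborhoods}, there is a neighborhood $|W|$ of $\xi$ disjoint from its image.
	Define $Z'$ as in the statement.

	\emph{Step 3: finiteness.}
	Let $T\to W$ be smooth with $T$ affinoid.
	Then $Z_T=Z\times_XT$ is finite over $\bbB^N_T$, and $\|x\|$ does not take the value $\rho$ on it.
	So $Z'_T$ is open and closed in $Z_T$.
	Thus $Z'_T$ is finite over $\bbB^N_T$ and satisfies $\|x\|\le\rho<1$, which gives $Z'_T\Subset_TZ'_T$.
	Being affinoid and proper over $T$, it is finite over $T$ (\cite[\S 9.6.3]{BGR}).

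	\emph{Step 4: flatness and surjectivity.}
	The morphism $V_i\times_XT\to T$ is smooth of relative dimension $e$.
	At a rigid point of $Z'_T$, the $e$ functions $\varphi_l$ cut out a zero-dimensional subspace of the fiber.
	They therefore form a regular sequence in its local ring.
	By the local criterion for flatness, $Z'_T\to T$ is flat.

	The degree of $Z'\to W$ is now a locally constant function on $|W|$.
	It is positive at $\xi$ because $F_0\cap F'$ is nonempty.
	We replace $W$ by the open and closed substack where the degree is positive.
\end{proof}

\section{Proper pushforward} \label{sec:pushforward}

In this section, we prove \cref{thm:intro_pushforward}.

\begin{theorem} \label{thm:pushforward}
	Let $f\colon X\to Y$ be a proper morphism of stacks with finite diagonal.
	Then $\alpha_f\colon f_!\to f_*$ is an equivalence.
\end{theorem}

\begin{proof}
	By (M1) and (M3), we may assume that $Y$ is affinoid and that $X$ has charts as in \cref{def:proper}.
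	The objects $M$ for which $\alpha_f(M)$ is invertible form a thick subcategory $\mathcal T\subset\rD(X)$.

	Let $j\colon W\to X$ be an open substack as in \cref{prop:covers}.
	Write $v\colon Z'\to Z$ for the open immersion and $q\colon Z'\to W$ for the finite cover, so that $jq=hv$.
	Let $P\in\rD(Z')$.
	By base change, $v_!P$ vanishes on $\{\|x\|\ge r\}$ for $\rho<r<1$.
	Apply \cref{lem:support} to $h\colon Z\to X$ and to $fh\colon Z\to Y$.
	It shows that $\alpha_h(v_!P)$ and $\alpha_{fh}(v_!P)$ are invertible.
	By \eqref{eq:composition},
	\[ j_!q_!P\simeq h_!v_!P\in\mathcal T. \]
	By \cref{lem:descent}, $\mathcal T$ then contains the whole image of $j_!$.

	Since $|X|$ is compact, finitely many such open substacks $j_a\colon W_a\to X$ cover $X$, say for $1\le a\le b$.
	Put $K_a=\cofib(j_{a!}1\to1)$.
	This object vanishes on $W_a$, so $K_1\otimes\dots\otimes K_b=0$.
	For any $M\in\rD(X)$, consider the sequence
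	\[ M\longrightarrow M\otimes K_1\longrightarrow\cdots\longrightarrow M\otimes K_1\otimes\dots\otimes K_b=0. \]
	By the projection formula, the fiber of the $a$-th map lies in the image of $j_{a!}$.
	Hence $M\in\mathcal T$.
\end{proof}

The motives of a derived stack are by definition those of its truncation.
So the theorem applies equally to derived stacks.

\begin{corollary} \label{cor:pushforward}
	Let $f\colon X\to Y$ be a morphism of derived stacks over $S$ whose truncation is proper with finite diagonal.
	Then $f_*$ preserves colimits, commutes with arbitrary base change and satisfies the projection formula.
	The composite
	\[ f_*f^!\xrightarrow{\ \alpha_f^{-1}\ }f_!f^!\longrightarrow\mathrm{id} \]
	defines pushforward maps $f_*\colon\rH^{\mathrm{BM}}_s(X/S,\bbQ(r))\to\rH^{\mathrm{BM}}_s(Y/S,\bbQ(r))$.
\end{corollary}

\begin{proof}
	The first three properties hold for $f_!$.
	The last assertion is the construction of \cite[\S 3]{PY}, whose only input is the invertibility of $\alpha_f$.
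\end{proof}

The hypothesis on the diagonal cannot be dropped.

\begin{proposition} \label{prop:BE}
	Let $E$ be an elliptic curve over $k$.
	The morphism $f\colon BE\to\Sp k$ is proper, and the motives $f_!1$ and $f_*1$ are not equivalent.
\end{proposition}

\begin{proof}
	The diagonal is an $E$-torsor, so it is proper.
	The atlas $a\colon\Sp k\to BE$ satisfies \cref{def:proper}.
	Since $a$ is a section of $f$, the unit $1$ is a retract of $f_*1$.

	The \v Cech nerve of $a$ consists of smooth morphisms $a_n\colon E^n\to BE$ of relative dimension $n+1$, with trivial relative tangent bundle.
	By (M1) and smooth purity (\cite{AGV}),
	\[ f_!1\simeq\colim_n f_!a_{n!}a_n^!1\simeq\colim_n M(E^n)(1)[2], \]
	where $M(E^n)$ is the homological motive.

	Choose a prime $\ell$ invertible in the residue field.
	The covariant $\ell$-adic realization of compact motives (\cite{BV}) extends to a colimit-preserving functor from $\rD(\Sp k)$ to complexes of $\bbQ_\ell$-vector spaces.
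	It sends $M(E^n)$ to the $\ell$-adic homology of $E^n$, which lies in homological degrees $\ge0$.
	So the realization of $f_!1$ lies in homological degrees $\ge2$.
	Therefore $1$ is not a retract of $f_!1$.
\end{proof}

\section{Properness of the moduli stack of stable maps} \label{sec:properness}

In this section, we show that the moduli stack of stable maps has no boundary.
We assume that $k$ is discretely valued, with no condition on its residue field.

Let $X$ be a proper rigid $k$-analytic space with a formal model $\fX$.
We assume either that $\fX$ carries a K\"ahler structure in the sense of \cite[\S 3]{Yu}, or that $\fX_s$ is projective and an ample line bundle on it has been chosen.
In both cases a stable map has a degree, which is locally constant in families.
Let $\oM_{g,n}(X,A)$ be the stack of stable maps of degree at most $A$.
We start from the following result.

\begin{theorem}[{\cite[\S\S 7--9]{Yu}}, and \cite{AO} for projective special fibers] \label{thm:Yu}
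	The stack $\oM_{g,n}(X,A)$ is the generic fiber of a formal Artin stack $\fM$ of finite presentation over $k^\circ$.
	The special fiber $\fM_s$ is the proper algebraic stack of stable maps to $\fX_s$ of degree at most $A$.
\end{theorem}

Stable maps have finite automorphism group schemes.
So the diagonal of $\fM_s$ is finite, and hence so are the diagonals of $\fM$ and of $\oM_{g,n}(X,A)$.

We obtain charts without boundary by adding marked points.
For $m\ge0$, let $N_m\subset\oM_{g,n+m}(X,A)$ be the Zariski open substack defined by two conditions:
\begin{enumerate}
	\item the pointed domain curve is stable and has no nontrivial automorphisms;
	\item the map remains stable when the last $m$ points are deleted.
\end{enumerate}
Let $T\subset\oM_{g,n+m}$ be the locus of curves without nontrivial automorphisms, and $C\to T$ the universal curve.
Then $N_m$ is Zariski open in the space of $T$-morphisms $C\to X\times T$.
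So it is a separated rigid space, by \cite{PY_Hom}.

Deleting the last $m$ points defines a smooth morphism $N_m\to\oM_{g,n}(X,A)$.
Indeed, $N_m$ is Zariski open in the $m$-th fiber power of the smooth locus of the universal curve.
Every geometric point of $\oM_{g,n}(X,A)$ lifts to some $N_m$, by adding enough general points on each component.

\begin{lemma} \label{lem:partially_proper}
	The rigid space $N_m$ has admissible affinoid coverings $\{U_i\}$ and $\{V_i\}$ with $U_i\Subset_kV_i$.
\end{lemma}

\begin{proof}
	By a theorem of L\"utkebohmert (see \cite[Remark 1.3.19]{Huber}, and also \cite{Temkin}), it suffices to show that $N_m$ is partially proper as an adic space.
	As $N_m$ is separated, we need only the existence part of the valuative criterion.
	So let $K/k$ be complete and algebraically closed, and let $K^+\subset K^\circ$ be an open valuation subring containing $k^\circ$.
	Given $z\in N_m(K)$, we must extend it to $\Spa(K,K^+)$.

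	Let $\fM$ be the formal model of $\oM_{g,n+m}(X,A)$ from \cref{thm:Yu}.
	Let $\fU\to\fM$ be a smooth affine atlas, with groupoid $s,t\colon\fR\rightrightarrows\fU$.
	Lift $z$ to a point $\zeta\in\fU(K^\circ)$, and denote its reduction by $\tilde\zeta\in\fU(\widetilde K)$.
	Let $\widetilde K^+\subset\widetilde K$ be the image of $K^+$.
	This valuation ring has algebraically closed fraction field, so it is strictly henselian.

	The stack $\fM_s$ admits a surjection from a proper scheme (\cite{Olsson}).
	Hence the image of $\tilde\zeta$ in $\fM_s(\widetilde K)$ extends over $\widetilde K^+$.
	By smoothness of the atlas, the extension lifts to a point $\tilde\zeta'\in\fU(\widetilde K^+)$.
	There is then an arrow $\tilde r\in\fR(\widetilde K)$ from $\tilde\zeta$ to $\tilde\zeta'$.
	Since $s$ is smooth, we can lift $\tilde r$ to $r\in\fR(K^\circ)$ with $s(r)=\zeta$.

	The homomorphism $t(r)\colon\cO(\fU)\to K^\circ$ reduces to $\tilde\zeta'$, so it takes values in $K^+$.
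	It therefore defines a morphism $\Spa(K,K^+)\to\fU_\eta$ whose generic point lies over $z$.
	The preimage of $N_m$ in $\fU_\eta$ is Zariski open, and all points of $\Spa(K,K^+)$ map to points with the same support.
	So the morphism lands in this preimage.
	Its composite with the projection to $N_m$ extends $z$.
\end{proof}

\begin{theorem} \label{thm:properness}
	The stacks $\oM_{g,n}(X,A)$ and $\oM(X,\tau,\beta)$ are proper over $k$ with finite diagonal.
\end{theorem}

\begin{proof}
	Put $\cM=\oM_{g,n}(X,A)$.
	By \cref{thm:Yu}, it has an affinoid atlas $T$ and a finite diagonal.
	We form the compact space $|\cM|$ from this atlas as in \cref{sec:covers}.

	Let $\xi\in|\cM|$.
	By \cref{lem:partially_proper}, there are an affinoid open $V\subset N_m$, a closed immersion $x\colon V\to\bbB^N$ and a radius $\rho<1$, such that $V^\circ=\{\|x\|<\rho\}$ has a point over $\xi$.
	The space $V^\circ\times_\cM T$ is finite over $V^\circ\times T$, so it has no boundary over $T$.
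	It is also smooth over $T$.
	Its image in $|T|$ is therefore open (\cite[Theorem 9.2.3]{Ducros}).
	So the image of $U=\{\|x\|\le\rho\}\Subset_kV$ is a neighborhood of $\xi$.

	By compactness, finitely many such $U$ cover $|\cM|$.
	They form an atlas, since a surjective smooth morphism of affinoid spaces has sections \'etale locally.
	Hence $\cM$ is proper.

	Finally, $\oM(X,\tau,\beta)$ is a closed substack of a finite product of stacks $\oM_{g,n}(X,A)$, with one factor for each vertex of $\tau$.
	Indeed, fixing the curve classes is an open and closed condition, and matching the evaluation maps along the edges is a closed condition.
\end{proof}

\section{Non-archimedean Gromov-Witten invariants} \label{sec:invariants}

In this section, we complete the proof of \cref{thm:intro_GW}.
We keep the hypotheses of \cref{sec:properness}, and assume in addition that $X$ is smooth.

\begin{lemma} \label{lem:cancellation}
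	Let $P$ and $Q$ be stacks with finite diagonal, with $P$ proper over $k$.
	Then every morphism $P\to Q$ is proper with finite diagonal.
\end{lemma}

\begin{proof}
	In the sequence $P\to P\times_QP\to P\times P$, the second map and the composite are finite.
	So the first map is finite.
	For an affinoid space $T\to Q$, the map $P\times_QT\to P\times T$ is finite.
	Hence charts $U_i\Subset_kV_i$ of $P$ pull back to charts $U_i\times_QT\Subset_TV_i\times_QT$.
\end{proof}

In particular, \cref{cor:pushforward} applies to the stabilization map $\st\colon\RoM(X,\tau,\beta)\to\oM_\tau$.
The stack $\oM_\tau$ is smooth and Deligne-Mumford in every characteristic.
We write $\PD$ for its Poincar\'e duality isomorphism.
The formula of \cite[Definition 7.1]{PY} now makes sense.

\begin{definition}
	For classes $a_i\in\rH^*(X,\bbQ(*))$ indexed by the tails of $\tau$, we put $a=\bigotimes_ia_i$ and
	\[ I^X_{\tau,\beta}(a)\coloneqq\PD^{-1}\st_*\Big(\big(\textstyle\bigcup_i\ev_i^*a_i\big)\cap[\RoM(X,\tau,\beta)]\Big). \]
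\end{definition}

\begin{theorem} \label{thm:axioms}
	These invariants satisfy the following relations.

	\smallskip\noindent
	(1) Mapping to a point: for $\beta=0$, they are computed on $\oM_\tau\times X$, with virtual class the top Chern class of $\mathrm R^1\pi_*\cO\boxtimes T_X$, where $\pi$ is the universal curve.

	\smallskip\noindent
	(2) Products: $I^X_{\tau_1\sqcup\tau_2,\beta_1\sqcup\beta_2}(a\otimes b)=I^X_{\tau_1,\beta_1}(a)\boxtimes I^X_{\tau_2,\beta_2}(b)$.

	\smallskip\noindent
	(3) Cutting edges: if $\sigma$ is obtained from $\tau$ by cutting an edge, then $I^X_{\tau,\beta}(a)=I^X_{\sigma,\beta}(\Delta_!1_X\otimes a)$ under the identification $\oM_\tau\simeq\oM_\sigma$.

	\smallskip\noindent
	(4) Forgetting tails: if $\Phi\colon\oM_\tau\to\oM_\sigma$ forgets a tail, then $I^X_{\tau,\beta}(a\otimes1_X)=\Phi^*I^X_{\sigma,\beta}(a)$.

	\smallskip\noindent
	(5) Contracting edges: if $\Phi\colon\oM_\tau\to\oM_\sigma$ contracts an edge, then $\sum_jI^X_{\tau,\beta_j}(a)=\Phi^*I^X_{\sigma,\beta}(a)$, where $\beta_j$ runs over the curve classes on $\tau$ that induce $\beta$.
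\end{theorem}

\begin{proof}
	The corresponding relations between virtual classes are established in \cite[\S 6]{PY}, with no hypothesis on the residue field.
	The relations above are deduced from them in \cite[\S 7]{PY}, by the projection, base change and external product formulas for pushforwards.
	These formulas are formal consequences of the six functor formalism, as soon as $\alpha$ is invertible for the morphisms along which one pushes forward.

	Those morphisms are the stabilization maps, their base changes along $\Phi$, the diagonal of $X$, and the maps induced by the operations on graphs.
	By \cref{thm:properness}, the truncations of their sources and targets are proper over $k$ with finite diagonal.
	So $\alpha$ is invertible for all of them, by \cref{lem:cancellation} and \cref{thm:pushforward}.
\end{proof}

\section{Failure of deformation invariance without a K\"ahler structure} \label{sec:non-Kahler}

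In this section, we show that properness of the moduli space on each fiber of a family cannot replace the positivity hypothesis.
We start from a non-archimedean version of the simplest quotient of an open subset of $\bbP^3$ containing lines.
Such quotients were studied in complex geometry by Kato \cite{Kato} and Nori \cite{Nori}.

Let $V$ and $V'$ be two-dimensional vector spaces over $k$, and put
\[ \Omega=\bbP(V\oplus V')\setminus\big(\bbP(V)\cup\bbP(V')\big). \]
The projection $\Omega\to\bbP(V)\times\bbP(V')=\bbP^1\times\bbP^1$ is the complement of the zero section in a line bundle of bidegree $(1,-1)$.
Fix $q\in k$ with $0<|q|<1$, and let $P=\Omega^{\mathrm{an}}/q^\bbZ$.
This is a torsor over $\bbP^1\times\bbP^1$ under a Tate curve.
In particular it is smooth and proper.

Every morphism $\bbP^1\to P$ lifts to $\Omega^{\mathrm{an}}$, because the Berkovich projective line is simply connected.
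So its projection to $\bbP^1\times\bbP^1$ has bidegree $(a,a)$ for some $a$, and $a=0$ only for constant maps.
The rational curves of bidegree $(1,1)$ are the images of the graphs of linear isomorphisms $V\to V'$.
We call them \emph{lines}.
A line has normal bundle $\cO(1)^{\oplus2}$, and it projects isomorphically onto the graph of a M\"obius transformation.

Choose a point $x\in P(k)$ over $(0,0)$.
For $s$ in the closed unit disk, let $X_s$ be the blowup of $P$ along $x$ and along the two fibers over $(\infty,\infty)$ and $(1,s)$.
The three centers are disjoint, so the $X_s$ form a smooth proper family.

Let $\cM_s$ be the moduli stack of unpointed genus zero stable maps to $X_s$ that have bidegree $(1,1)$ and degree $1$ on each of the three exceptional divisors.
Its virtual dimension is $4-2-1-1=0$.

\begin{proposition}
	The stack $\cM_s$ is proper for every $s$.
	Its virtual count is $1$ for $s\ne0$, and $0$ for $s=0$.
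\end{proposition}

\begin{proof}
	Consider a stable map in $\cM_s$.
	Exactly one of its components is not contracted in $P$, and this component is the strict transform of a line.
	It has degree at most $1$ on each exceptional divisor.
	Any other nonconstant component has negative degree on one exceptional divisor and degree zero on the other two.
	Hence there is no other component, and the line meets all three centers.

	The associated M\"obius transformation must send $0,\infty,1$ to $0,\infty,s$.
	For $s=0$ there is no such transformation, so $\cM_0$ is empty.
	For $s\ne0$ it is $z\mapsto sz$, and exactly one line over its graph passes through $x$.

	In the latter case, a first-order deformation gives a vector field on $\bbP^1$ vanishing at three points, so it does not move the M\"obius transformation.
	It is then a translation along the fibers of $P$.
	This translation is zero, because the line still passes through $x$.
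	So the tangent space vanishes.
	As the virtual dimension is zero, the obstruction space vanishes too.
	The derived moduli stack is therefore a reduced point, and its virtual count is $1$.
\end{proof}

\end{document}
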